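# The sharp lifespan of nonlinear superposition of Gaussons in the logarithmic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferriere proved that a sum of Gaussian solutions of the focusing logarithmic Schrödinger equation, at mutual distances at least $L$, approximates the true solution for a time of order $L^2$. For Gaussons of equal amplitude we raise this time to $cL^{-3/2}e^{L^2/8}$, in any dimension and for any number of Gaussons with any positions and phases. We show that this order is optimal, derive the equations of motion of the centres, and find the exact asymptotic lifespan of an attracting pair. We also improve Ferriere's estimate for all Gaussian data: the time of validity is at least doubled, and it is at least $cL^4$ for Gaussons of arbitrary amplitudes.

## 1. Introduction

We study
$$i\partial_tu+\Delta u+f(u)=0,\qquad f(z)=z\ln|z|^2,\qquad x\in\mathbb R^d.\tag{1}$$
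If $u$ solves (1), then $u(\lambda t,\sqrt{2\lambda}\,x)$ solves the equation $i\partial_tu+\frac12\Delta u+\lambda f(u)=0$ of [11], so this normalisation loses nothing.

Equation (1) has the Gaussian solutions [4]
$$B_k(t,x)=\exp\big(\gamma_k(t)-(x-x_k)^\top A_k(t)(x-x_k)\big),$$
where $A_k$ is complex symmetric, $\operatorname{Re}A_k>0$, and
$$i\dot A_k=4A_k^2-2\operatorname{Re}A_k,\qquad -i\dot\gamma_k=2\operatorname{Re}\gamma_k-2\operatorname{tr}A_k,\qquad \gamma_k(0)=\tfrac12(d+\omega_k^0)+i\theta_k^0.\tag{2}$$
The case $A_k\equiv I/2$ is the *Gausson*
$$e^{\omega_k^0/2+i\theta_k^0+i\omega_k^0t}g(x-x_k),\qquad g(x)=e^{(d-|x|^2)/2}.$$
Throughout, $N\ge2$, $G=\sum_{k=1}^NB_k$, and $u$ is the solution with $u(0)=G(0)$. We set $M=\|g\|_{L^2}^2$ and
$$L=\min_{j\ne k}|x_j-x_k|,\qquad \tau=\inf_{k,t}\min\operatorname{spec}\operatorname{Re}A_k(t),\qquad a=\sup_{k,t}\|A_k(t)-I/2\|.$$

Write $A_k=X+iY$. Conservation of mass and energy shows that
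$$2\operatorname{Re}\gamma_k-\tfrac12\ln\det X\qquad\text{and}\qquad \operatorname{tr}X-\tfrac12\ln\det X+\operatorname{tr}(YX^{-1}Y)\tag{3}$$
are constant. Hence $\tau>0$ and $a<\infty$, and $a$ is small when all $A_k(0)$ are close to $I/2$.

A common velocity can be added to all the data by Galilean invariance. A common amplitude $\kappa>0$ can be added by the symmetry $u\mapsto\kappa e^{it\ln\kappa^2}u$.

### Known results

Ferriere's superposition principle [11] states that, for large $L$ and all $t\ge0$,
$$\|u(t)-G(t)\|_{L^2}\le CL^{d/2+1}e^{-\tau L^2/4+2t}.\tag{4}$$
This is informative up to $t\approx\tau L^2/8$, which is $L^2/16$ for Gaussons. To my knowledge it is the best known result on this problem; see also the survey [5].

Semiclassical superposition principles were proved by Carles and Dong [6] and by Curely and Hari [10], on times at most logarithmic in the small parameter. A single Gausson is orbitally stable [7, 1]. Multi-solitons with pairwise distinct velocities were constructed by Ferriere [12] and, for perturbed nonlinearities, by Bensaid [3]. These works do not extend the time scale in (4).

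### New results

Put
$$\varphi(r)=re^{-r^2/4},\qquad T_L=\big(L^2\varphi(L)\big)^{-1/2}=L^{-3/2}e^{L^2/8}.$$

**Theorem 1 (exponential lifespan).** *Let $G=\sum_ke^{i\theta_k^0}g(\cdot-x_k)$, with arbitrary phases. There are $c,C,L_0>0$, depending only on $d$ and $N$, such that for $L\ge L_0$ and $0\le t\le cT_L$,*
$$\|u(t)-G\|_{H^1}\le C\big(L^{1/2}e^{-L^2/8}+t^2L^2e^{-L^2/4}\big).$$
*In particular the error is $O(1/L)$ on this interval. Moreover, there are $C^1$ parameters on this interval such that*
$$Q_k=e^{\omega_k/2+i\theta_k+ip_k\cdot(x-q_k)}g(x-q_k)\tag{5}$$
*satisfy $\|u-\sum_kQ_k\|_{H^1}\le CL^{1/2}e^{-L^2/8}$ and*
$$\dot q_k=2p_k+O(L\varphi(L)),\qquad \dot p_k=\frac1{\sqrt\pi}\sum_{j\ne k}\cos(\theta_j^0-\theta_k^0)\,\varphi(|q_j-q_k|)\,(q_j-q_k)+O(\varphi(L)).$$

**Theorem 2 (optimality).** *In Theorem 1, fix phases with $\cos(\theta_j^0-\theta_k^0)>0$ for all $j,k$, and fix $0<\delta<\sqrt{2M}$. Let $T(\delta)$ be the first positive time at which $\|u(t)-G\|_{L^2}=\delta$. Then, for large $L$ and uniformly in the positions,*
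$$cT_L\le T(\delta)\le CT_L.$$
*If $N=2$, then as $L\to\infty$,*
$$T(\delta)=\left(\frac{\pi^{5/4}}{2\sqrt{\cos(\theta_1^0-\theta_2^0)}}+o(1)\right)L^{-3/2}e^{L^2/8}.$$

**Theorem 3 (all Gaussian data).** *For arbitrary Gaussian solutions $B_k$, all $L\ge L_0$ and all $t\ge0$,*
$$\|u(t)-G(t)\|_{L^2}\le CL^{3/2}e^{-\tau L^2/4+\nu t},\qquad \nu=\min\{1,\;C_*(a+L^{-2})\}.$$
*Here $C_*$ depends only on $d$, $N$ and $\max_k|\omega_k^0|$. The constants $C,L_0$ depend also on the $A_k(0)$, and are uniform for small $a$.*

Theorem 3 covers all the data of (4). It gives a time of order at least $\min(L^2/a,L^4)$ for small breathers, and $L^4$ for Gaussons of unequal amplitudes. I do not claim that these two times are optimal. Unlike [11], I do not track how the constants depend on $N$.

For two in-phase Gaussons, the leading term in Theorem 2 is about $12.8$ at $L=6$ and $1.8\cdot10^4$ at $L=10$. The simulations of [2] that motivated [11] show a crossing at $t=13.6$ for $L=6$, and no visible motion for $L=10$.

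**Method.** We use modulation (Weinstein [15]) and localised masses (Martel, Merle and Tsai [14]). We bound the remainder by the interaction energy, as is done for kinks in [13]. The energy is not $C^2$, and the idea of using only a one-sided Taylor expansion comes from [12]. There are two new ingredients. Lemma 4 isolates the leading interaction despite the singularity of $f$. Lemma 6 gives coercivity with a weight of size $L^2$ between the Gaussons, which makes the force exerted by the remainder smaller than the leading force by a factor $L$.

**Conventions.** We write $(v,w)=\int v\bar w$, $\|\cdot\|=\|\cdot\|_{L^2}$, $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\ln_+=\max(\ln,0)$.

The space $\mathcal X=\{v\in H^1:|v|^2\ln|v|^2\in L^1\}$ is a Banach space, embedded in $H^1$, which contains the Schwartz functions. By [9] and [8, Theorem 9.3.4], each datum in $\mathcal X$ gives a unique solution in $C(\mathbb R;\mathcal X)\cap C^1(\mathbb R;\mathcal X')$. It conserves $\|u\|$ and
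$$E(u)=\int|\nabla u|^2-F(u),\qquad F(z)=|z|^2(\ln|z|^2-1).$$
Since $|f(z)|\lesssim1+|z|^{1+1/d}$, we also have $\partial_tu\in C(\mathbb R;H^{-1}_{\rm loc})$. This justifies differentiating pairings with Schwartz functions and compactly localised masses.

## 2. Interaction and coercivity estimates

### 2.1 Pointwise estimates

For $Q_1,\dots,Q_N\in\mathbb C\setminus\{0\}$ and $w\in\mathbb C$, set
$$U=\sum_jQ_j,\qquad S_k=\sum_{j\ne k}|Q_j|,\qquad \Psi=f(U)-\sum_jf(Q_j),$$
$$R_k=f(U+w)-\sum_jf(Q_j)-w\ln|Q_k|^2-2Q_k\operatorname{Re}(w/Q_k).$$
Note that $R_k=\Psi$ when $w=0$.

**Lemma 4.** *With constants depending only on $N$:*

*(a)* $\big|\Psi-\sum_{j\ne k}Q_j\ln_+|Q_k/Q_j|^2\big|\lesssim S_k$;

*(b)* $|\Psi|^2\lesssim\sum_{i<j}|Q_iQ_j|$;

*(c)* $|Q_k||R_k-\Psi|\lesssim|Q_k|S_k+\min\big(|w|^2,|Q_k|^{1/2}|w|^{3/2}\big)$.

*Proof.* We have $f(cz)=cf(z)+cz\ln|c|^2$. So multiplying all $Q_j$ and $w$ by $c\in\mathbb C\setminus\{0\}$ multiplies $\Psi$ and $R_k$ by $c$. Since $f$ is continuous on $\mathbb C$, this gives $|\Psi|\lesssim\sum_j|Q_j|$. In (a) and (c) we may assume $Q_k=1$. Put $\zeta=U-1$, so that $|\zeta|\le S_k$.

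(a) If $S_k<1$, the left side equals $|f(1+\zeta)|\lesssim|\zeta|$. If $S_k\ge1$, then $|\Psi|\lesssim S_k$ and the sum is bounded.

(b) Apply (a) with $|Q_k|$ maximal, and use $1+\ln s\lesssim\sqrt s$ for $s\ge1$.

(c) We have
$$R_k-\Psi=f(1+\zeta+w)-f(1+\zeta)-2\operatorname{Re}w,$$
and the differential of $f$ at $1$ is $w\mapsto2\operatorname{Re}w$. If $|\zeta|+|w|\le1/2$, Taylor's formula gives the bound $C|w|(|\zeta|+|w|)$, which suffices.

Suppose $|\zeta|+|w|>1/2$. Part (a) for two summands gives
$$f(z+w)-f(z)=w\ln\max(|z|,|w|)^2+O(|w|)$$
for $w\ne0$, and this also holds when $z=0$. Take $z=1+\zeta$. The maximum lies between $|w|$ and $(1+|\zeta|)(1+|w|)$, so
$$|R_k-\Psi|\lesssim1+|w|^{3/2}+|w||\zeta|^{1/3}\lesssim1+|w|^{3/2}+|\zeta|.$$
Since $|\zeta|+|w|>1/2$, this is $\lesssim|\zeta|+\min(|w|^2,|w|^{3/2})$. ∎

### 2.2 Integrated estimates

Now let the $Q_k$ be nowhere vanishing Schwartz functions with
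$$|Q_k(x)|\lesssim e^{-\tau|y_k|^2},\qquad y_k=x-q_k,\qquad r_{jk}:=|q_j-q_k|\ge\ell\quad(j\ne k),$$
where $\ell$ is large. The constants below are locally uniform in $\tau>0$. Define
$$\varepsilon=\ell e^{-\tau\ell^2/2},\qquad \rho=\min_k|y_k|,\qquad W=1+\min(\rho,\ell)^2,\qquad \|w\|_\ell^2=\int|\nabla w|^2+W|w|^2.$$
With $z=x-(q_j+q_k)/2$ we have $|y_j|^2+|y_k|^2=r_{jk}^2/2+2|z|^2$. Together with Lemma 4(b), this gives, for $j\ne k$ and $m\in\{0,1,2\}$,
$$\int\langle y_k\rangle^m|Q_jQ_k|\lesssim\ell^{m-1}\varepsilon,\qquad \|\Psi\|^2\lesssim\varepsilon/\ell.\tag{6}$$

**Lemma 5.** *Let $\Gamma_{jk}=Q_j\bar Q_k\ln_+|Q_k/Q_j|^2$ for $j\ne k$. For $w\in H^1$ and $m\in\{0,1,2\}$,*
$$\int\langle y_k\rangle^m|\Gamma_{jk}|\lesssim\ell^m\varepsilon,\qquad \int\langle y_k\rangle^m\Big|R_k\bar Q_k-\sum_{j\ne k}\Gamma_{jk}\Big|\lesssim\ell^{m-1}\varepsilon+\|w\|_\ell^2.$$

*Proof.* The function $(s,s')\mapsto ss'(1+|\ln(s/s')|)$ is nondecreasing in each positive variable. So we may replace $|Q_j|$ and $|Q_k|$ in it by their Gaussian majorants, which gives
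$$|\Gamma_{jk}|\lesssim(1+r_{jk}|z|)\,e^{-\tau r_{jk}^2/2-2\tau|z|^2}.$$
The first bound follows.

For the second, by Lemma 4(a),(c) and (6), it suffices to prove
$$\int\langle y_k\rangle^2\min\big(|w|^2,|Q_k|^{1/2}|w|^{3/2}\big)\lesssim\|w\|_\ell^2+\varepsilon/\ell.$$
Where $|y_k|\le3\ell/4$, we have $\min(\rho,\ell)\ge|y_k|/3$, so the integrand is at most $9W|w|^2$. Where $|y_k|>3\ell/4$, Young's inequality bounds it by $|w|^2+\langle y_k\rangle^8|Q_k|^2$. The last term has integral $O(e^{-\tau\ell^2})$ over that region. ∎

### 2.3 The energy

Put $\mathcal D_k=\Delta Q_k+f(Q_k)$. For Schwartz $v$ we have $E(v)=\operatorname{Re}(v-\Delta v-f(v),v)$. Therefore, for $w\in\mathcal X$,
$$E(U)=\sum_kE(Q_k)+\sum_k\sum_{j\ne k}\operatorname{Re}(Q_k-\mathcal D_k,Q_j)-\operatorname{Re}(\Psi,U),\tag{7}$$
$$E(U+w)=E(U)-2\operatorname{Re}\Big(\Psi+\sum_k\mathcal D_k,\,w\Big)+H(w),\tag{8}$$
where
$$H(w)=\int|\nabla w|^2-\big[F(U+w)-F(U)-2\operatorname{Re}(f(U)\bar w)\big].$$

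**Lemma 6.** *Given $K$, there are $a_0\in(0,1/20]$ and $\ell_0,c,C>0$, depending only on $d,N,K$, with the following property. Let*
$$Q_k=\exp\big(\tfrac12(d+\omega_k)+i\theta_k+ip_k\cdot y_k-y_k^\top A_ky_k\big),$$
*with $|\omega_k|\le K$, $|p_k|+\|A_k-I/2\|\le a_0$ and $r_{jk}\ge\ell\ge\ell_0$. Let $\Omega$ be a real function with $|\Omega|\le K$ everywhere and $|\Omega-\omega_k|\le a_0$ on $\{|y_k|\le\ell/8\}$. If $w\in\mathcal X$ and $\|w\|_{H^1}\le e^{-\ell^2/20}$, then*
$$H(w)+\int\Omega|w|^2\ge c\|w\|_\ell^2-C\sum_k\big(|(w,Q_k)|^2+|(w,y_kQ_k)|^2\big).$$

*Proof.* At each point $x$, the function $s\mapsto F(U+sw)$ has an absolutely continuous derivative. Its second derivative is at most $2|w|^2(\ln|U+sw|^2+2)$ almost everywhere. So the bracket in $H$ is at most
$$|w|^2\big(2\ln(|U|+|w|)+2\big).$$
Let $\eta=e^{-\ell^2/40}$. Then
$$\ln(|U|+|w|)\le\ln(|U|+\eta)+d\,(|w|/\eta)^{1/d}.$$
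Since $\|w\|_{H^1}\le\eta^2$, Sobolev's inequality gives $\eta^{-1/d}\int|w|^{2+1/d}\lesssim\eta^{1/d}\|w\|_{H^1}^2$. Hence
$$H(w)+\int\Omega|w|^2\ge\int\big(|\nabla w|^2+V|w|^2\big)-C\eta^{1/d}\|w\|_\ell^2,\qquad V=\Omega-2-2\ln(|U|+\eta).$$

Since $|U|\lesssim e^{-\rho^2/4}$, we have $V\ge W/20-C$. Let $r$ be large and $\ell\ge16r$. Then:

- on $\{\rho\ge r\}$ we have $V\ge W/40$;
- on $\{|y_k|\le2r\}$ we have $W=\langle y_k\rangle^2$ and $V=|y_k|^2-d-2+O(r^2a_0)+o(1)$, where $o(1)\to0$ as $\ell\to\infty$ with $r$ fixed.

The operator $-\Delta+|y|^2-d$ has eigenvalues $0,2,4,\dots$. Its first two eigenspaces are spanned by $g$ and by the components of $yg$. Therefore
$$\int|\nabla v|^2+(|y|^2-d-2)|v|^2\ge\frac2{d+5}\int\big(|\nabla v|^2+\langle y\rangle^2|v|^2\big)-C\big(|(v,g)|^2+|(v,yg)|^2\big).\tag{9}$$

Choose smooth real $\psi_0,\dots,\psi_N$ with $\sum\psi_k^2=1$ and $|\nabla\psi_k|\lesssim1/r$. For $k\ge1$, let $\psi_k=1$ on $\{|y_k|\le r\}$ and $\psi_k=0$ on $\{|y_k|\ge2r\}$. Then
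$$\|\nabla w\|^2=\sum_{k=0}^N\|\nabla(\psi_kw)\|^2+O(r^{-2})\|w\|^2,$$
and, for $k\ge1$,
$$\big\|\langle y_k\rangle\big(\psi_kg(y_k)-e^{-\omega_k/2-i\theta_k}Q_k\big)\big\|\lesssim r^{-1}+a_0.$$
Use $V\ge W/40$ for $\psi_0w$, and (9) for the other $\psi_kw$. This gives the claim up to an error $C(r^{-2}+r^2a_0+o(1))\|w\|_\ell^2$, with $c,C$ independent of $r$. To absorb the error, choose $r$ large, then $a_0$ small, then $\ell_0$ large. ∎

## 3. Modulation for Gaussons of equal amplitude

In Sections 3 and 4, $G$ is as in Theorem 1, so $\tau=1/2$. With $Q_k$ given by (5), we decompose
$$u=U+w,\qquad U=\sum_kQ_k,\qquad (w,Q_k)=0,\quad(w,y_kQ_k)=0.\tag{10}$$
At $t=0$ we take $(\omega_k,\theta_k,q_k,p_k)=(0,\theta_k^0,x_k,0)$ and $w=0$. Set
$$\ell(t)=\min\Big(L,\min_{j\ne k}r_{jk}(t)\Big),\qquad \varepsilon(t)=\varphi(\ell(t)),\qquad \varepsilon_0=\varphi(L).$$
Fix $D\ge1$ and let $L$ be large in terms of $D$. We work on time intervals starting at $0$ on which
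$$|q_k-x_k|\le D,\qquad |\omega|^2\le\varepsilon/L,\qquad \|w\|_{H^1}+|p|\le e^{-L^2/20}.\tag{11}$$
On such an interval, $L-2D\le\ell\le L$ and $\varepsilon_0\le\varepsilon\le e^{-L^2/5}$.

The decomposition is obtained from the implicit function theorem. A variation of the parameters gives
$$\delta Q_k=\big(\tfrac12\delta\omega_k+i\delta\theta_k-ip_k\cdot\delta q_k+(\delta q_k+i\delta p_k)\cdot y_k\big)Q_k.$$
The function $Q_k$ and the components of $y_kQ_k$ are mutually orthogonal, with squared norms $Me^{\omega_k}$ and $Me^{\omega_k}/2$ respectively. Under (11), the Jacobian of the conditions in (10) is therefore a uniformly invertible block diagonal matrix plus $O(\|w\|+L\varepsilon)$.

Thus the parameters are $C^1$ and can be continued past any time at which (11) holds. Their derivatives are bounded, by the next proposition. So the decomposition persists as long as (11) does.

Define the interaction potential
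$$\mathcal V(t)=\frac2{\sqrt\pi}\sum_{j<k}\cos(\theta_j-\theta_k)\,\varphi(r_{jk}).$$

**Proposition 7.** *Under (11),*
$$c\big(\|w\|_\ell^2+|p|^2\big)\le\mathcal V(t)-\mathcal V(0)+C\varepsilon/L\lesssim\varepsilon,\tag{12}$$
$$|\dot\omega_k|+|\dot\theta_k-\omega_k|\lesssim\varepsilon,\qquad|\dot q_k-2p_k|\lesssim L\varepsilon,\tag{13}$$
$$\dot p_k=\frac1{\sqrt\pi}\sum_{j\ne k}\cos(\theta_j-\theta_k)\,\varphi(r_{jk})\,(q_j-q_k)+O(\varepsilon).\tag{14}$$

*Proof.* **Interaction integrals.** Let $h=q_j-q_k$ and $z=x-(q_j+q_k)/2$. Then $y_k=z+h/2$, and
$$Q_j\bar Q_k=e^{i(\theta_j-\theta_k)}e^{-|h|^2/4}g(z)^2\Big(1+O\big(|\omega|+|p|(|h|+|z|)\big)\Big),$$
$$\ln|Q_k/Q_j|^2=\omega_k-\omega_j-2h\cdot z.$$
Also $\int g(z)^2(-2h\cdot z)_+\,dz=M|h|/\sqrt\pi$. Since $\omega$ and $p$ are exponentially small and $|h|\ge\ell$, we obtain
$$\begin{aligned}\int\Gamma_{jk}&=\frac M{\sqrt\pi}e^{i(\theta_j-\theta_k)}\varphi(r_{jk})+O(\varepsilon/L),\\ \int y_k\Gamma_{jk}&=\frac M{2\sqrt\pi}e^{i(\theta_j-\theta_k)}\varphi(r_{jk})(q_j-q_k)+O(\varepsilon).\end{aligned}\tag{15}$$

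**Energy.** Direct computation gives
$$\mathcal D_k=(\omega_k-|p_k|^2-2ip_k\cdot y_k)Q_k,\qquad E(Q_k)=Me^{\omega_k}(1-\omega_k+|p_k|^2).$$
By (6) and (11), the double sum in (7) is $O(\varepsilon/L)$. Lemma 5 with $w=0$, together with (15), gives $\operatorname{Re}(\Psi,U)=M\mathcal V+O(\varepsilon/L)$. Finally, $e^{\omega_k}(1-\omega_k)=1+O(\varepsilon/L)$ by (11). Thus
$$E(U)=NM+M\sum_ke^{\omega_k}|p_k|^2-M\mathcal V+O(\varepsilon/L).$$
We have $(\mathcal D_k,w)=0$ by (10), and $E(u(t))=E(U(0))$. So (8) gives
$$H(w)+M\sum_ke^{\omega_k}|p_k|^2=M\big(\mathcal V(t)-\mathcal V(0)\big)+2\operatorname{Re}(\Psi,w)+O(\varepsilon/L).$$
Apply Lemma 6 with $\Omega=0$, and absorb $(\Psi,w)$ using (6). This proves (12).

**Modulation equations.** Let $\mathcal L_k=i\partial_t+\Delta+\ln|Q_k|^2$. Then $\mathcal L_kQ_k=m_kQ_k$, where $m_k=\alpha_k+\beta_k\cdot y_k$ and
$$\alpha_k=\tfrac i2\dot\omega_k-\dot\theta_k+\omega_k+p_k\cdot\dot q_k-|p_k|^2,\qquad \beta_k=-\dot p_k+i(\dot q_k-2p_k).$$
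For each $k$, equation (1) reads
$$\mathcal L_kw+2Q_k\operatorname{Re}(w/Q_k)=-R_k-\sum_jm_jQ_j.\tag{16}$$
For a $C^1$ family $Z$ of Schwartz functions,
$$i\frac d{dt}(w,Z)=(\mathcal L_kw,Z)-(w,\mathcal L_kZ).\tag{17}$$

Take $Z=PQ_k$, where $P$ is $1$ or a component of $y_k$. The function $\mathcal L_k(PQ_k)-Pm_kQ_k$ is $Q_k$ times an affine function of $x$, so it is orthogonal to $w$. Moreover,
$$\big(Q_k\operatorname{Re}(w/Q_k),PQ_k\big)=\operatorname{Re}(w,PQ_k)=0.$$
Hence (10), (16) and (17) give
$$\sum_j(m_jQ_j,PQ_k)+(w,Pm_kQ_k)=-(R_k,PQ_k).$$
Let $m_*=\max_k(|\alpha_k|+|\beta_k|)$. On the left, the terms with $j\ne k$ and the term containing $w$ are $O((L\varepsilon+\|w\|)m_*)=O(m_*/L)$. Thus
$$Me^{\omega_k}\alpha_k=-(R_k,Q_k)+O(m_*/L),\qquad \tfrac12Me^{\omega_k}\beta_k=-(R_k,y_kQ_k)+O(m_*/L).$$
Lemma 5 and (12) first give $m_*\lesssim L\varepsilon$. They then give
$$\alpha_k=O(\varepsilon),\qquad \beta_k=-\frac2M\sum_{j\ne k}\int y_k\Gamma_{jk}+O(\varepsilon).$$
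Together with (15) and $|p|^2\lesssim\varepsilon$, this proves (13) and (14). ∎

By (12), $\|w\|_{H^1}+|p|\lesssim e^{-L^2/10}$. So for large $L$ the last inequality in (11) is always strict.

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Take $D=1$. Consider the maximal interval $[0,t_1]\subset[0,cT_L]$ on which (11) holds and $|q_k-x_k|\le1/L$ for all $k$. On it, $\varepsilon\lesssim\varepsilon_0$. Integrating (13) and (14) gives
$$|p|\lesssim L\varepsilon_0t,\quad |q_k-x_k|\lesssim L\varepsilon_0(t+t^2),\quad |\omega|\lesssim\varepsilon_0t,\quad |\theta_k-\theta_k^0|\lesssim\varepsilon_0(t+t^2).\tag{18}$$
We have $L\varepsilon_0T_L=\sqrt{\varepsilon_0}$ and $L\varepsilon_0T_L^2=1/L$. For small $c$ and large $L$, it follows that $|q_k-x_k|\le1/(2L)$ and $|\omega|^2\lesssim\varepsilon/L^2$. All the assumed inequalities are therefore strict, so $t_1=cT_L$.

By (12), $\|w\|_{H^1}\lesssim\sqrt{\varepsilon_0}$. By (18),
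$$\|U-G\|_{H^1}\lesssim L\varepsilon_0(t+t^2)\lesssim\sqrt{\varepsilon_0}+L\varepsilon_0t^2.$$
These give the two norm estimates. Finally, $|\theta_k-\theta_k^0|\lesssim L^{-2}$, so the phases in (14) may be replaced by their initial values. ∎

### Proof of Theorem 2

The lower bound follows from Theorem 1. In the rest of the proof, constants may depend on $\delta$ and on the phases.

Choose $D\ge1$ with $2M(1-e^{-D^2/4})>\delta^2$. Let $[0,t_1)$ be the maximal interval on which the inequalities (11) are strict and $|\theta_k-\theta_k^0|<L^{-1/2}$ for all $k$. On this interval, $\cos(\theta_j-\theta_k)\gtrsim1$.

**Step 1: the interaction does not weaken.** Let $v=\max_{j\ne k}\varphi(r_{jk})$, so that $\varepsilon=\max(v,\varepsilon_0)$. We have $\mathcal V(t)\asymp v$ and $\mathcal V(0)\asymp\varepsilon_0$. The left side of (12) is nonnegative, so $v\ge c\varepsilon_0-C\varepsilon/L$. Therefore
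$$v\asymp\varepsilon.\tag{19}$$

**Step 2: a virial inequality.** Join $j$ and $k$ if $|x_j-x_k|\le2L$. In each connected component of this graph choose an index $k_*$, and put $z_k=x_k-x_{k_*}$ for $k$ in that component. Then $|z_k|\le2NL$, and $z_j-z_k=x_j-x_k$ for joined pairs.

Let $J=-\sum_kz_k\cdot p_k$. By (14),
$$\dot J=\frac1{\sqrt\pi}\sum_{j<k}\cos(\theta_j-\theta_k)\,\varphi(r_{jk})\,(q_j-q_k)\cdot(z_j-z_k)+O(L\varepsilon).$$
Pairs that are not joined have $r_{jk}\ge2L-2D$ and contribute $O(L\varepsilon)$. For joined pairs, the scalar product is at least $L^2/2$. A closest pair has $r_{jk}\le L+2D$, so it is joined. By (19), (12) and $J(0)=0$,
$$\dot J\gtrsim L^2\varepsilon,\qquad 0\le J\lesssim L\sqrt\varepsilon.\tag{20}$$
In particular $\dot J\gtrsim T_L^{-2}+J^2$. Integrating this inequality gives
$$t_1\lesssim T_L,\qquad t_1-t\lesssim1/J(t)\quad(0<t<t_1).\tag{21}$$

**Step 3: a centre moves by $D$.** By (20), $\int_0^t\varepsilon\lesssim J(t)/L^2$. So (13) gives $|\omega|\lesssim J/L^2$, and hence $|\omega|^2\lesssim\varepsilon/L^2$. It also gives
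$$\int_0^tJ=-\frac12\sum_kz_k\cdot(q_k-x_k)+O\Big(L^2\int_0^t\varepsilon\Big)=O(L).$$
Therefore
$$|\theta_k-\theta_k^0|\lesssim\int_0^t(|\omega|+\varepsilon)\lesssim1/L.\tag{22}$$
So the only constraint that can be saturated at $t_1$ is the one on the positions: $|q_k(t_1)-x_k|=D$ for some $k$.

Uniformly on $[0,t_1]$, the quantities $\|w\|$, $|p|$, $|\omega|$ and $|\theta-\theta^0|$ tend to $0$ as $L\to\infty$. So do the overlaps of distinct Gaussons. Thus
$$\|u(t)-G\|^2=2M\sum_k\big(1-e^{-|q_k-x_k|^2/4}\big)+o(1).\tag{23}$$
By the choice of $D$, we conclude that $T(\delta)\le t_1\lesssim T_L$.

**Step 4: two Gaussons.** Let $N=2$ and $h=q_2-q_1$, so that $|h|=L+O(1)$. Set
$$\xi=\frac t{T_L},\qquad s=\frac{L^2-|h|^2}4,\qquad \sigma=-T_L\,h\cdot(p_2-p_1),\qquad b=\pi^{-1/4}\sqrt{\cos(\theta_1^0-\theta_2^0)}.$$
Then $\varphi(|h|)=\varepsilon_0e^s(1+O(1/L))$, and $\varepsilon\asymp\varepsilon_0e^s$ by (19). Proposition 7 and (22) yield
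$$\frac{ds}{d\xi}=\sigma+O(e^s/T_L),\qquad \frac{d\sigma}{d\xi}=2b^2e^s+O(e^s/L),\qquad s(0)=\sigma(0)=0.$$
The limiting system has the solution $s=-2\ln\cos b\xi$, $\sigma=2b\tan b\xi$. It blows up at $\xi_*=\pi/(2b)$, which is the constant in the theorem.

Fix $\xi_0\in(0,\xi_*)$. By Gronwall's lemma, $(s,\sigma)$ differs from this solution by $o(1)$ on $[0,\min(\xi_0,t_1/T_L)]$. There $\varepsilon\le C(\xi_0)\varepsilon_0$, so $|q_k-x_k|\le C(\xi_0)/L$ as in (18). For large $L$, Step 3 then gives $t_1>\xi_0T_L$, and (23) gives $T(\delta)\ge\xi_0T_L$.

On the other hand, (20) gives
$$T_LJ(\xi_0T_L)\gtrsim\int_0^{\xi_0}e^s\,d\xi=b^{-1}\tan b\xi_0+o(1),$$
with an implicit constant independent of $\xi_0$. By (21),
$$\limsup_{L\to\infty}\frac{T(\delta)}{T_L}\le\xi_0+C\cot b\xi_0.$$
Letting $\xi_0\uparrow\xi_*$ completes the proof. ∎

## 5. Proof of Theorem 3

We use Section 2 with $Q_k=B_k(t)$, $q_k=x_k$, $\ell=L$, $\varepsilon=Le^{-\tau L^2/2}$ and $w=u-G$. The bound $|B_k|\lesssim e^{-\tau|y_k|^2}$ follows from (3).

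Let $\mathcal N=f(u)-\sum_jf(B_j)$. Then $i\partial_tw+\Delta w+\mathcal N=0$ and $w(0)=0$. For real $\chi\in C_c^\infty$,
$$\frac d{dt}\int\chi|w|^2=2\operatorname{Im}\int\bar w\,\nabla w\cdot\nabla\chi-2\operatorname{Im}\int\chi\,\mathcal N\bar w.\tag{24}$$

**Step 1: the rate $1$.** The inequality of Cazenave and Haraux [9] holds with constant $1$ in place of $2$:
$$\big|\operatorname{Im}\big[(f(z_1)-f(z_2))\overline{(z_1-z_2)}\big]\big|\le|z_1-z_2|^2.$$
This is trivial if $z_1z_2=0$. Otherwise write $z_1/z_2=e^{s+i\phi}$. The left side is $2|z_1z_2||s\sin\phi|$, and the right side is
$$2|z_1z_2|(\cosh s-\cos\phi)\ge|z_1z_2|(s^2+\sin^2\phi).$$

Now write $\mathcal N=f(u)-f(G)+\Psi$, integrate (24) in time, and let $\chi$ tend to $1$ by dilation. This gives
$$\|w(t)\|^2\le2\int_0^t\big(\|w\|^2+\|\Psi\|\|w\|\big).$$
By (6) and Gronwall's lemma, $\|w(t)\|\lesssim e^{-\tau L^2/4+t}$. This proves the theorem whenever $\nu=1$.

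Let $a_1\le a_0$ be a small constant depending on $d$, $N$ and $K=1+\max_k|\omega_k^0|$. We will take $C_*\ge1/a_1$, so we may assume from now on that $a\le a_1$. Then $9/20\le\tau\le11/20$, and all constants depend only on $d,N,K$.

By (2) and (3), $2\operatorname{Re}\gamma_k=d+\omega_k^0+O(a)$, and
$$\mathcal D_k=-i\partial_tB_k=(\omega_k^0+\kappa_k)B_k,\qquad|\kappa_k(t,x)|\lesssim a\langle y_k\rangle^2.$$
Define
$$\Lambda(t)=\int_0^t\big(L^2\varepsilon+\|w\|_\ell^2\big).$$
Lemma 5 gives
$$\int\langle y_k\rangle^2|R_kB_k|\lesssim\Lambda'(t).\tag{25}$$

**Step 2: symmetry directions.** Equation (16) holds with all $m_j=0$. Suppose $Z$ solves the linearised equation $\mathcal L_kZ+2B_k\operatorname{Re}(Z/B_k)=0$. Taking real parts in (17) gives
$$\frac d{dt}\operatorname{Im}(w,Z)=\operatorname{Re}(R_k,Z).\tag{26}$$
Differentiating the symmetries of (1) gives the following solutions $Z$:
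$$iB_k,\quad(1+2it)B_k,\quad\nabla B_k=-2A_ky_kB_k,\quad iy_kB_k-2t\nabla B_k,\quad \partial_tB_k-i\omega_k^0B_k=i\kappa_kB_k.$$
Integrate (26) for each of them and use (25). Since $\operatorname{Re}A_k$ is uniformly invertible, real linear combinations give
$$|(w,B_k)|+|(w,y_kB_k)|\lesssim(1+t)\Lambda,\qquad|\operatorname{Re}(w,\kappa_kB_k)|\lesssim a\Lambda.\tag{27}$$

**Step 3: local masses.** Choose smooth $0\le\chi_k\le1$, equal to $1$ on $\{|y_k|\le L/8\}$ and supported in $\{|y_k|\le L/4\}$, with $|\nabla\chi_k|\lesssim1/L$. Put
$$\mu_k=2\operatorname{Re}(w,B_k)+\int\chi_k|w|^2.$$
By (24), and by (26) with $Z=iB_k$,
$$\tfrac12\dot\mu_k=\operatorname{Im}\int\bar w\,\nabla w\cdot\nabla\chi_k-\operatorname{Im}\int(1-\chi_k)R_k\bar B_k-\operatorname{Im}\int\chi_k\big(R_k\bar B_k+\mathcal N\bar w\big).$$
On the support of $\nabla\chi_k$ we have $W\gtrsim L^2$, so the first term is $O(L^{-2}\|w\|_\ell^2)$. Since $1-\chi_k\lesssim L^{-2}\langle y_k\rangle^2$, the second term is $O(L^{-2}\Lambda')$ by (25).

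For the third term, the identity $\operatorname{Im}(f(z)\bar z)=0$ gives
$$\operatorname{Im}\big(R_k\bar B_k+\mathcal N\bar w\big)=-\sum_{j\ne k}\operatorname{Im}\Big(f(u)\bar B_j+f(B_j)\overline{(B_k+w)}\Big).$$
On the support of $\chi_k$ we have $|B_j|+|f(B_j)|\lesssim L^2e^{-9\tau L^2/16}$. Also $|f(u)|\lesssim1+|u|^2$, and $\|u\|$ and $\|w\|$ are bounded by conservation of mass. So the third term is $O(L^{d+2}e^{-9\tau L^2/16})=O(\varepsilon)$. Altogether,
$$|\mu_k|\lesssim L^{-2}\Lambda.\tag{28}$$

**Step 4: energy.** By (6), (7) and Lemma 5, $E(G(t))=\sum_kE(B_k)+O(L\varepsilon)$. Each $E(B_k)$ is constant, so $E(u)-E(G(t))=O(L\varepsilon)$. With $\Omega=\sum_k\omega_k^0\chi_k$, identity (8) becomes
$$H(w)+\int\Omega|w|^2=O(L\varepsilon)+2\operatorname{Re}(\Psi,w)+\sum_k\big(\omega_k^0\mu_k+2\operatorname{Re}(w,\kappa_kB_k)\big).$$

Put $\nu_0=a+L^{-2}$. Suppose that $t\le L^4$ and that $\|w\|_{H^1}\le e^{-L^2/20}$ on $[0,t]$. For $a_1$ small, Lemma 6 applies. With (6), (27) and (28), it gives
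$$\Lambda'\lesssim L^2\varepsilon+\nu_0\Lambda+(1+t)^2\Lambda^2.$$
Here $\Lambda\lesssim L^6e^{-L^2/10}$, so the last term is at most $L^{-2}\Lambda$ for large $L$. Thus $\Lambda'\le C_1(L^2\varepsilon+\nu_0\Lambda)$ for some $C_1\ge1$. Gronwall's lemma yields
$$\|w(t)\|_{H^1}^2\le\Lambda'(t)\le C_1L^3e^{-\tau L^2/2+C_1\nu_0t}.\tag{29}$$

Let $t_2=\tau L^2/(4C_1\nu_0)$, which is at most $L^4$. For $t\le t_2$, the right side of (29) is at most $C_1L^3e^{-9L^2/80}=o(e^{-L^2/10})$. By continuity, (29) holds on all of $[0,t_2]$. For $t\ge t_2$, conservation of mass gives
$$\|w(t)\|\lesssim1\le e^{-\tau L^2/4+C_1\nu_0t}.$$
The theorem follows with $C_*=\max(C_1,1/a_1)$. ∎

## References

1. A. H. Ardila, *Orbital stability of Gausson solutions to logarithmic Schrödinger equations*, Electron. J. Differential Equations (2016); arXiv:1607.01479.
2. W. Bao, R. Carles, C. Su, Q. Tang, *Regularized numerical methods for the logarithmic Schrödinger equation*, Numer. Math. 143 (2019); arXiv:1811.12711.
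3. M. Bensaid, *Existence of multi-solitons for logarithmic Schrödinger equation with a perturbation of a smooth $L^2$-subcritical function nonlinearity*, arXiv:2609.18625.
4. I. Białynicki-Birula, J. Mycielski, *Nonlinear wave mechanics*, Ann. Physics 100 (1976).
5. R. Carles, *Logarithmic Schrödinger equation and isothermal fluids*, EMS Surv. Math. Sci. 9 (2022); arXiv:2108.13021.
6. R. Carles, F. Dong, *Propagation of coherent states in the logarithmic Schrödinger equation*, arXiv:2501.16809.
7. T. Cazenave, *Stable solutions of the logarithmic Schrödinger equation*, Nonlinear Anal. 7 (1983).
8. T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.
9. T. Cazenave, A. Haraux, *Équations d'évolution avec non linéarité logarithmique*, Ann. Fac. Sci. Toulouse Math. 2 (1980).
10. M. Curely, L. Hari, *Variational approximation by complex Gaussians for the nonlinear logarithmic equation*, arXiv:2611.16640.
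11. G. Ferriere, *The focusing logarithmic Schrödinger equation: analysis of breathers and nonlinear superposition*, Discrete Contin. Dyn. Syst. 40 (2020); arXiv:1910.09436.
12. G. Ferriere, *Existence of multi-solitons for the focusing logarithmic non-linear Schrödinger equation*, Ann. Inst. H. Poincaré C 38 (2021); arXiv:2003.02571.
13. J. Jendrej, A. Lawrie, *Dynamics of kink clusters for scalar fields in dimension 1+1*, arXiv:2303.11297.
14. Y. Martel, F. Merle, T.-P. Tsai, *Stability in $H^1$ of the sum of $K$ solitary waves for some nonlinear Schrödinger equations*, Duke Math. J. 133 (2006).
15. M. I. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985).
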